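\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\MM}{\mathcal{M}}

\begin{document}

\title[Vortices with Common Zeros in the Adiabatic Limit]{Sharp Estimates for Abelian Vortices with Common Zeros in the Adiabatic Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a closed Riemannian manifold we study the equation $\Delta\varphi_s=c_1-c_2s^2-s^2he^{\varphi_s}$, to which the abelian vortex equations reduce. For $h<0$, Liu proved that $\varphi_s\to\log(-c_2/h)$ smoothly as $s\to\infty$. We treat every smooth $h$ for which solutions exist for large $s$, that is, every nonzero $h\le0$, with no condition on the zero set. The main result is the estimate
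\[
|\nabla^l(c_2e^{-\varphi_s}+h)|\le C_l\,s^{-2}(|h|+s^{-2})^{-l/2}
\]
on the whole manifold, which is optimal for every $l$. We describe the behavior of $\varphi_s$ at the zeros of $h$. We also decide, for every pair $(l,p)\neq(3,1)$, whether $\varphi_s$ must converge in $H^{l,p}$ as soon as its limit lies in that space. Convergence almost everywhere is proved for merely integrable $h$.
\end{abstract}

\maketitle

\section{Introduction}

Abelian vortices are the absolute minima of the self-dual Yang-Mills-Higgs functional on a line bundle (see \cite{JT}). Let $L$ be a holomorphic line bundle over a compact connected K\"ahler manifold, and let $\phi=(\phi_1,\dots,\phi_k)$ be holomorphic sections, not all zero. By Bradlow \cite{Br}, the vortex with these holomorphic data and with parameter $s$ is given by a Hermitian metric $H_s$ satisfying
\begin{equation}\label{vortex}
\sqrt{-1}\Lambda F_{H_s}+\frac{s^2}{2}\left(|\phi|^2_{H_s}-1\right)=0,\qquad |\phi|^2=\sum_i|\phi_i|^2 .
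\end{equation}
Choose a metric $H$ with $\sqrt{-1}\Lambda F_H$ constant and write $H_s=e^{\varphi_s}H$. Then \eqref{vortex} becomes the Kazdan-Warner equation
\begin{equation}\label{KW}
\Delta\varphi_s=c_1-c_2s^2-s^2he^{\varphi_s},
\end{equation}
where $\Delta=\operatorname{div}\nabla$, $c_1=2\sqrt{-1}\Lambda F_H$, $c_2=1$ and $h=-|\phi|_H^2$. The zeros of $h$ are the common zeros of the sections.

Our subject is the adiabatic limit $s\to\infty$ of \eqref{KW} on an arbitrary closed connected Riemannian manifold $M$ of dimension $n$, with constants $c_1\in\RR$ and $c_2>0$. The Main Theorem of Liu \cite{L} states that if $h$ is smooth and strictly negative, then $\varphi_s$ converges in every Sobolev space $H^{l,p}$ to
\[
\varphi_\infty=\log\left(\frac{c_2}{-h}\right).
\]
Section 5 of \cite{L} explains why the method breaks down when $h$ has zeros. Section 6 there raises the possibility of an extension to $h$ with conic singularities, and of a more precise description of bubbling.

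For smooth $h$, Kazdan and Warner \cite[Section 10]{KW} showed that \eqref{KW} is solvable for all large $s$ if and only if $h\le0$ and $h\not\equiv0$. We call such smooth functions \emph{admissible}. The solution is then smooth, and it is unique by the maximum principle. The zero set $Z=h^{-1}(0)$ of an admissible function can be any proper closed subset of $M$. Since $\varphi_\infty=+\infty$ on $Z$, a statement valid on all of $M$ has to be made about another unknown. The right one turns out to be $e^{-\varphi_s}$, which for vortices is the metric on the dual bundle.

\begin{theorem}[Main Theorem]\label{main}
Let $h$ be admissible, and let $l\ge0$ and $N\ge1$ be integers. There is a constant $C$ such that the following hold for all large $s$. Everywhere on $M$,
\begin{equation}\label{A}
\left|\nabla^l\left(c_2e^{-\varphi_s}+h\right)\right|\le C\,s^{-2}\left(|h|+s^{-2}\right)^{-l/2}.
\end{equation}
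On the set $\{|h|\ge s^{-2}\}$,
\begin{equation}\label{B}
\left|\nabla^l(\varphi_s-\varphi_\infty)\right|\le C\,s^{-2}|h|^{-1-l/2}.
\end{equation}
For every $x\in M$,
\begin{equation}\label{C}
C^{-1}\sup_{B(x,1/s)}|h|-s^{-N}\;\le\; e^{-\varphi_s(x)}\;\le\; C\sup_{B(x,1/s)}|h|+s^{-N}.
\end{equation}
The constant and the threshold for $s$ are uniform over $C^\infty$-compact families of admissible functions.
\end{theorem}

For $Z=\emptyset$, estimate \eqref{B} is Liu's theorem with a rate. In general it gives smooth convergence on compact subsets of $M\setminus Z$. By \eqref{A}, the functions $e^{-\varphi_s}$ are bounded in $C^2(M)$ and converge in $C^{1,\alpha}(M)$ for all $\alpha<1$. If $h$ has a zero of order two, we show that \eqref{A} is sharp for every $l$ and that convergence in $C^2(M)$ fails. By \eqref{C}, the quotient $\varphi_s(x)/\log s$ tends to the order of vanishing of $h$ at $x$, finite or infinite.

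One would also like to keep Liu's conclusion in its original form, and to say that $\varphi_s\to\varphi_\infty$ in every $H^{l,p}$ containing $\varphi_\infty$. We prove this when the zeros of $h$ have finite order, hence for all vortices. For general $h$ it is false, and Theorem \ref{sobolev} finds the pairs $(l,p)$ for which it holds. The answer is complete for $p>1$. For $p=1$ one case remains undecided, namely $l=3$ in dimensions $n\ge4$.

Several earlier works allow zeros. On Riemann surfaces, Hong, Jost and Struwe \cite{HJS} proved convergence of vortices away from the zeros of a single section. Doan \cite{D} proved smooth convergence away from finitely many points for several sections, also with weights of both signs, which we do not consider. His proof uses interior estimates, valid in any dimension, for equations of Kazdan-Warner type on regions where the coefficients are nondegenerate. Thakar \cite[Section 5]{T} obtains bounds uniform in the parameter for the variant with two exponentials, assuming that the zero set has vanishing $(n-1)$-dimensional Minkowski content, and applies them on K\"ahler surfaces. Bubbling of vortices on Riemann surfaces is studied in \cite{X} and \cite{LL}. Thus qualitative convergence away from the zeros is known in these holomorphic settings. To our knowledge, the optimal estimates across an arbitrary zero set, the classification of Sobolev convergence, and the pointwise convergence for integrable $h$ are new.

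\section{Background and Statements of the Results}

We first state the results that accompany the Main Theorem. By \eqref{A}, $\varphi_s\to\varphi_\infty$ at every point. The condition $\varphi_\infty\in H^{l,p}$ is therefore necessary for convergence in $H^{l,p}$.

\begin{theorem}[Convergence in Sobolev Spaces]\label{sobolev}
Let $l\ge0$ be an integer and let $1\le p\le\infty$.
\begin{enumerate}
\item[(a)] If $h$ is admissible, all its zeros have finite order, and $\varphi_\infty\in H^{l,p}$, then $\varphi_s\to\varphi_\infty$ in $H^{l,p}$.
\item[(b)] The same conclusion holds for every admissible $h$ with $\varphi_\infty\in H^{l,p}$ in each of the cases
\[
l=0;\qquad l=1,\ p\ge2;\qquad l=2,\ p>1;\qquad l\ge1,\ lp\ge n.
\]
\item[(c)] Suppose that $(l,p)$ is not listed in \textup{(b)} and is not $(3,1)$. Then there is an admissible $h$ on $M$, with exactly one zero, such that $\varphi_\infty\in H^{l,p}$ and $\limsup_{s\to\infty}\|\varphi_s\|_{H^{l,p}}=\infty$.
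\end{enumerate}
\end{theorem}

\begin{theorem}[Bubbling and Sharpness]\label{bubble}
Let $h$ be admissible and vanish to finite order $m$ at $x$. Let $P$ be the term of degree $m$ in the Taylor series of $-h\circ\exp_x$. Then
\[
\varphi_s(\exp_x(y/s))-m\log s\longrightarrow U(y)\quad\text{in }C^\infty_{loc}(\RR^n),
\]
where $U$ is the unique solution of $\Delta U=Pe^U-c_2$ for which $U(y)+\log\sup_{B(y,1)}P$ is bounded. If $m=2$, then for every $l\ge0$ and all large $s$,
\[
C^{-1}s^{l-2}\le\left\|\nabla^l(c_2e^{-\varphi_s}+h)\right\|_{L^\infty(M)}\le Cs^{l-2}.
\]
\end{theorem}

The next theorem requires no smoothness, and so includes conic singularities. For a measurable set $Z$ whose complement has positive measure, let $w_Z$ be the \emph{torsion function} of $Z$. It is the unique minimizer of
\[
I_0(w)=\int_M\tfrac12|\nabla w|^2-w
\]
among the functions $w\in H^{1,2}$ that vanish almost everywhere outside $Z$.

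\begin{theorem}[Integrable Coefficients]\label{rough}
Let $h\in L^1(M)$ be nonpositive and nonzero, and let $Z=\{h=0\}$. For large $s$, equation \eqref{KW} has a unique weak solution $\varphi_s\in H^{1,2}$ with $he^{\varphi_s}\in L^1$. Along every sequence $s\to\infty$:
\begin{enumerate}
\item[(a)] $c_2e^{-\varphi_s}\to-h$ almost everywhere and in $L^1$;
\item[(b)] $\varphi_s-\varphi_\infty=O(s^{-2})$ in $C^\infty_{loc}$ on every open set where $h$ is smooth and negative;
\item[(c)] $s^{-2}\varphi_s\to c_2w_Z$ in $H^{1,2}$, and $-he^{\varphi_s}\to c_2(1+\Delta w_Z)$ weakly as measures.
\end{enumerate}
\end{theorem}

If $Z$ is the closure of a smooth domain, the measure $1+\Delta w_Z$ charges $\partial Z$. So $he^{\varphi_s}$ can be unbounded even for smooth $h$, and the term $s^{-N}$ in the lower bound of \eqref{C} cannot be omitted.

For vortices we obtain the following.

\begin{corollary}\label{cor}
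In the setting of \eqref{vortex}, in any dimension, $H_s\to H/|\phi|_H^2$ smoothly away from the common zeros, and
\[
\left|1-|\phi|^2_{H_s}\right|\le\frac{C}{1+s^2|\phi|_H^2}
\]
everywhere, for large $s$. As currents, $\frac{\sqrt{-1}}{2\pi}F_{H_s}\to[D]+\tilde\phi^*\omega_{FS}$. Here $D$ is the divisor of common zeros, $\tilde\phi=[\phi_1:\dots:\phi_k]$ is the associated meromorphic map to $\mathbb{CP}^{k-1}$, and $\omega_{FS}$ is the Fubini-Study form in the hyperplane class.
\end{corollary}

We now fix notation. Put
\[
f=-h/c_2,\qquad \e=(c_2s^2-c_1)^{-1/2},\qquad \varphi=\varphi_s+\log(1+c_1\e^2).
\]
Then \eqref{KW} reads
\begin{equation}\label{eq}
\e^2\Delta\varphi=fe^{\varphi}-1 .
\end{equation}
We write $u=e^{-\varphi}$ and $g=-\log f=\varphi_\infty$. Multiplying $h$ by a positive constant shifts $\varphi$ and $g$ by the same constant. Except in section 6 we may therefore assume $0\le f\le1$.

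The letters $C,c$ denote positive constants independent of $\e$ and of the point considered. They may depend on the data and on fixed parameters such as $l$ and $N$, and $\e$ is assumed small in terms of the same quantities.

The \emph{chart of scale $r$ at $x$} is the map $y\mapsto\exp_x(ry)$, with the pulled back metric divided by $r^2$. In a chart, $\Delta$ is the Laplacian of that metric and $B_t$ is the Euclidean ball of radius $t$ about $0$. On each fixed ball these metrics converge smoothly to the Euclidean one as $r\to0$, uniformly in $x$. We fix $r_0\le1$ so small that for $r\le r_0$ elliptic estimates hold on $B_4$ with uniform constants.

We often use Kato's inequality $\Delta z_+\ge\one_{\{z>0\}}\Delta z$, valid when $z,\Delta z\in L^1_{loc}$. We also use the following standard facts.

\begin{lemma}[Consequences of the Maximum Principle]\label{tools}
There is $C_0\ge1$, depending only on $M$, with the following properties. Let $B(y,4t)$ be a small geodesic ball, or a Euclidean ball contained in the ball $B_4$ of a chart. Let $0\le z\in H^{1,2}(B(y,4t))$.
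\begin{enumerate}
\item[(i)] If $\Delta z\ge-w$ with $w\ge0$ bounded, then
\[
\sup_{B(y,t)}z\le C_0\fint_{B(y,2t)}z+C_0t^2\Big(\fint_{B(y,2t)}w^n\Big)^{1/n}.
\]
\item[(ii)] If $\Delta z\le A$ with $A\ge0$ constant, then $\fint_{B(y,2t)}z\le C_0\left(\inf_{B(y,t)}z+At^2\right)$.
\item[(iii)] If $\eta^2\Delta z\ge az$ and $z\le T$, with $a>0$ and $0<\eta\le1$, then $z\le Te^{-c/\eta}$ on $B(y,t)$, where $c=c(M,a,t)>0$.
\end{enumerate}
\end{lemma}

Parts (i) and (ii) are the local boundedness and weak Harnack inequalities \cite[Chapter 4]{HL}. For (iii), compare $z$ with $T\exp(\kappa(|\cdot-y|^2-16t^2)/\eta)$ for small $\kappa>0$.

Finally, we need the Remez inequality of Brudnyi and Ganzburg \cite{BG} in the following form. If $P$ is a polynomial on $\RR^n$ of degree at most $N$ with $\sup_{B_1}|P|\ge\frac12$, then
\begin{equation}\label{remez}
|\{|P|\le t\}\cap B_4|\le C(n,N)\,t^{1/N}\qquad\text{for all }t>0 .
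\end{equation}

\section{Main Constructions}

In this section we prove the Main Theorem. Let $\Res=(1-\e^2\Delta)^{-1}$. This operator preserves order and fixes constants, and it tends strongly to the identity on $L^p$ for $1\le p<\infty$.

\begin{lemma}[Global Bounds]\label{global}
We have $u\le\Res f$ and $0\le\varphi\le C\e^{-2}$. If $g\in L^1$, then also $\varphi\le\Res g$.
\end{lemma}

\begin{proof}
By \eqref{eq}, $u-\e^2\Delta u=f-\e^2u|\nabla\varphi|^2\le f$. Hence $u\le\Res f\le1$.

The function $w=\e^2\varphi$ satisfies $\Delta w\ge-1$. Let $\bar w$ be its mean. Green's formula, with a nonnegative Green's function, gives $w-\bar w\le C$, and therefore $\|w-\bar w\|_{L^1}\le C$. Choose $a>0$ such that $E=\{f\ge a\}$ has positive measure. Integrating \eqref{eq} gives $\int_E\varphi\le\int_Ee^\varphi\le\operatorname{vol}(M)/a$. Thus $\bar w\le C$ and $w\le C$, with $C$ depending only on $M$, $a$ and a lower bound for $|E|$.

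The last claim follows from $\e^2\Delta\varphi=e^{\varphi-g}-1\ge\varphi-g$.
\end{proof}

For $0<r\le r_0$ put $\mu(x,r)=\sup_{B(x,r)}f$. We call the pair $(x,r)$ \emph{$N$-regular} if $\mu(x,r)\ge r^N$.

In the chart of scale $r$ at $x$, the function $f$ differs from its Taylor polynomial of degree $N$ by $O(r^{N+1})$, in every $C^j$ norm on every fixed ball. All norms on the polynomials of degree at most $N$ are equivalent. This has two consequences. First, for fixed $j$, $N$ and $\Gamma$,
\begin{equation}\label{taylor}
r^j|\nabla^jf|\le C\left(\mu(x,r)+r^N\right)\quad\text{on }B(x,\Gamma r).
\end{equation}
(For $r$ bounded away from $0$ this is trivial.) Second, if $(x,r)$ is $N$-regular and $r$ is small, then in the chart there is a polynomial $P$ of degree at most $N$ with
\begin{equation}\label{poly}
\Big\|\frac{f}{\mu(x,r)}-P\Big\|_{C^j(B_4)}\le C_jr\quad\text{for all }j,\qquad \frac12\le\sup_{B_1}|P|\le2 .
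\end{equation}

The next lemma is the central step. It is a bound of Keller-Osserman type \cite{Ke,O}, but the weight may vanish on channels that cross the ball. By \eqref{poly} these channels are thin, and we combine this with the bound $\varphi\le C\e^{-2}$. The chain of points in the proof is an idea of Domar \cite{Do}.

\begin{lemma}[Upper Bound Across the Zeros]\label{KO}
If $r\le\e$ and $(x,r)$ is $N$-regular, then
\[
\mu(x,r)\,e^{\varphi}\le C\e^2r^{-2}\quad\text{on }B(x,2r).
\]
\end{lemma}

\begin{proof}
We work in the chart of scale $r$ at $x$. Put $\mu=\mu(x,r)$, $F=f/\mu$, $\psi=\varphi+\log(r^2\mu/\e^2)$ and $z=\psi_+$. Then $\Delta\psi=Fe^\psi-r^2/\e^2$. By Kato's inequality and Lemma \ref{global},
\begin{equation}\label{z}
\Delta z\ge Fe^{z}\one_{\{z>0\}}-1,\qquad z\le C_*r^{-2}\quad\text{on }B_4 .
\end{equation}
By \eqref{remez} and \eqref{poly},
\begin{equation}\label{thin}
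|\{F\le t\}\cap B_4|\le Ct^{1/N}\qquad\text{for }t\ge r .
\end{equation}
Let $\gamma=1/(2nN)$.

\smallskip
\noindent\emph{Claim}: There is a constant $L_0$ with the following property. If $y\in B_3$, $L=z(y)\ge L_0$ and $\rho=\max(L^{-1},r^\gamma)$, then $z>2L$ somewhere in $B(y,4\rho)$.
\smallskip

Suppose that $z\le2L$ on $B(y,4\rho)$, and let $\theta=1/(4C_0)$. For large $L_0$, Lemma \ref{tools}(i) gives $\fint_{B(y,2\rho)}z\ge2\theta L$. Hence the set $S=\{z\ge\theta L\}\cap B(y,2\rho)$ has measure at least $\frac\theta2|B(y,2\rho)|$.

Apply \eqref{thin} with $t=\rho^{2nN}\ge r$. The set $\{F\le t\}\cap B_4$ has measure at most $C\rho^{2n}$. This is less than $|S|/2$ when $L_0$ is large and $\e$ is small. Testing \eqref{z} with a cutoff function that equals $1$ on $B(y,2\rho)$ and is supported in $B(y,4\rho)$, we find
\[
c\,\rho^{2nN+n}e^{\theta L}\le\int_SFe^z\le CL\rho^{n-2}.
\]
Since $\rho\ge1/L$, this gives $e^{\theta L}\le CL^{2nN+3}$, which is false for large $L_0$. The claim is proved.

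We may take $L_0\ge16$. Suppose that $z(y_0)\ge L_0$ for some $y_0\in B_2$. As long as they stay in $B_3$, the claim produces points $y_1,y_2,\dots$ with
\[
z(y_k)\ge2^kL_0,\qquad |y_k-y_0|\le 8/L_0+4kr^\gamma .
\]
For $k\le\lceil\log_2(C_*r^{-2})\rceil$ the last quantity is less than $1$, because $r\le\e$ is small. So the chain reaches a point where $z>C_*r^{-2}$, contradicting \eqref{z}. Hence $\psi<L_0$ on $B_2$.
\end{proof}

\begin{lemma}[Estimates at Scale $\e$]\label{scale}
For every $x$ and $N$ we have $u\le C(\mu(x,\e)+\e^N)$ on $B(x,2\e)$. If $(x,\e)$ is $N$-regular, then
\[
c\,\mu(x,\e)\le u\le C\mu(x,\e)\ \text{ on }B(x,2\e),\qquad|\nabla^l\varphi(x)|\le C\e^{-l}\ \text{ for }l\ge1 .
\]
\end{lemma}

\begin{proof}
We have $u\le\Res f=\sum_{j<N}\e^{2j}\Delta^jf+\e^{2N}\Res\Delta^Nf$, so the upper bounds for $u$ follow from \eqref{taylor}. The lower bound is Lemma \ref{KO} with $r=\e$. In the regular case, $\psi=\varphi+\log\mu(x,\e)$ is thus bounded on $B_2$ in the chart of scale $\e$. It solves $\Delta\psi=Fe^\psi-1$, where $F=f/\mu(x,\e)$ is bounded in every $C^j$. Interior estimates bound all derivatives of $\psi$ at the origin.
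\end{proof}

Where $(x,\e)$ is not regular, $u$ is very small, but $fe^\varphi$ may be unbounded. The following estimate handles these points.

\begin{lemma}[Estimate in the Flat Region]\label{flat}
For every $l$ we have $|\nabla^lu|\le C\e^{-2l}u^{1/2}$ on $M$.
\end{lemma}

\begin{proof}
Let $K=4C_0^2$ and fix an integer $N>4lK$. For $y\in M$ put $r(y)=\e e^{-\varphi(y)/N}\le\e$. We first show that
\begin{equation}\label{fe}
\e^{-2}|\nabla^jf(y)|\,e^{\varphi(y)}\le C_j\,r(y)^{-2-j}\qquad\text{for all }j\ge0 .
\end{equation}
Write $r=r(y)$. By \eqref{taylor}, it suffices to bound $\max(\mu(y,r),r^N)e^{\varphi(y)}$ by $C\e^2r^{-2}$. If $(y,r)$ is $N$-regular, this is Lemma \ref{KO}. Otherwise it follows from $r^Ne^{\varphi(y)}=\e^N\le1\le\e^2r^{-2}$.

Now fix $x$, and put $a=\varphi(x)+1\ge1$ and $\rho=\e e^{-Ka/N}$. On $\{\varphi\le Ka\}$ we have $r(y)\ge\rho$. By \eqref{fe} and Kato's inequality,
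\[
\Delta\min(\varphi,Ka)\le C_1\rho^{-2}
\]
for some $C_1\ge1$. Let $t_0=\rho/\sqrt{C_1}$. For $t\le t_0$, Lemma \ref{tools}(ii) bounds the mean of $\min(\varphi,Ka)$ over $B(x,2t)$ by $C_0a$. So the set $\{\varphi>Ka\}$ occupies at most the fraction $C_0/K$ of this ball.

Put $m(t)=\sup_{B(x,t)}(\varphi-Ka)_+$. Since $\Delta(\varphi-Ka)_+\ge-\e^{-2}$, Lemma \ref{tools}(i) gives
\[
m(t)\le\tfrac14m(2t)+C_0\qquad\text{for }t\le t_0 .
\]
As $m\le C\e^{-2}$, iteration yields $m(2^{-k}t_0)\le C4^{-k}\e^{-2}+2C_0$. Hence $m(t_1)\le C$ for $t_1=\e t_0$. On $B(x,t_1)$ we therefore have $0\le\varphi\le Ka+C$ and $r(y)\ge ct_1$.

In the chart of scale $t_1$ at $x$, the equation is $\Delta\varphi=Fe^\varphi-t_1^2/\e^2$ with $F=t_1^2f/\e^2$. By \eqref{fe}, $|\nabla^jF|e^\varphi\le C_j$ on $B_1$ for all $j$. Thus $|\nabla^j\Delta\varphi|$ is bounded by a fixed polynomial in $|\nabla\varphi|,\dots,|\nabla^j\varphi|$. Interior estimates bound the $C^{j+1}$ norm of $\varphi$ on a smaller ball by its $C^0$ norm and the $C^j$ norm of $\Delta\varphi$. By induction, $\|\varphi\|_{C^l(B_{1/2})}\le Ca^C$ in the chart. Returning to $M$,
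\[
|\nabla^lu(x)|\le Ca^Ce^{-a}t_1^{-l}\le C\e^{-2l}a^Ce^{-a+lKa/N}\le C\e^{-2l}e^{-a/2}.\qedhere
\]
\end{proof}

Away from the zeros we use approximate solutions. The function $G_1$ below is the one introduced in \cite{L}, and we iterate its construction.

\begin{lemma}[Approximate Solutions]\label{approx}
Suppose that $\eta^2\Delta\psi=e^{\psi-G}-1$ on the ball $B_1$ of a chart, where $\eta>0$ and $G$ is smooth. Then $|\nabla^l(\psi-G)(0)|\le C\eta^2$. The constant depends only on $M$, $l$, and bounds for $|\psi|$ and for finitely many $C^j$ norms of $G$ on $B_1$.
\end{lemma}

\begin{proof}
For $\eta$ bounded away from $0$ this is interior regularity, so let $\eta$ be small. Put $G_0=G$ and $G_{k+1}=G+\log(1+\eta^2\Delta G_k)$. By induction, $G_{k+1}-G_k=O(\eta^{2k+2})$ in each $C^j(B_1)$. Fix $k\ge l/2$. The function $v=\psi-G_k$ satisfies
\[
\eta^2\Delta v=Vv+E,\qquad V=e^{G_k-G}\,\frac{e^v-1}{v},\qquad E=e^{G_k-G}-e^{G_{k+1}-G}.
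\]
Here $c\le V\le C$, and $E=O(\eta^{2k+2})$ in each $C^j$. Lemma \ref{tools}(iii), applied to $(\pm v-C\eta^{2k+2})_+$, gives $|v|\le C\eta^{2k+2}$ on $B_{1/4}$.

Dilate $B_\eta$ to unit size. There $\psi$, and hence $V$, has bounded interior derivatives. Schauder's estimates then give $|\nabla^lv(0)|\le C\eta^{2k+2-l}\le C\eta^2$. Since $G_k-G=O(\eta^2)$ in $C^l$, the lemma follows.
\end{proof}

\begin{lemma}[Estimates at Larger Scales]\label{large}
Fix $\delta>0$. Suppose that $\delta\e\le d\le r_0$, that $(x,d)$ is $N$-regular, and that $f\ge\mu(x,d)/4$ on $B(x,d)$. Then
\[
|\nabla^l(\varphi-g)(x)|\le C\e^2d^{-2-l}\quad(l\ge0),\qquad|\nabla^lg(x)|\le Cd^{-l}\quad(l\ge1).
\]
\end{lemma}

\begin{proof}
Let $\mu=\mu(x,d)$. For $x'\in B(x,d)$ we have $\mu/4\le\mu(x',\e)\le C\mu$ by \eqref{taylor}. In particular $(x',\e)$ is $(N+1)$-regular for small $\e$. By Lemma \ref{scale}, $\psi=\varphi+\log\mu$ is bounded on $B(x,d)$. In the chart of scale $d$, the function $G=-\log(f/\mu)$ is bounded in every $C^j(B_1)$, again by \eqref{taylor}. Apply Lemma \ref{approx} with $\eta=\e/d$.
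\end{proof}

\begin{proof}[Proof of the Main Theorem]
Note that $\e$ is comparable to $1/s$, that $\varphi_s-\varphi$ is a constant of size $O(\e^2)$, and that
\[
e^{-\varphi_s}-f=(1+c_1\e^2)(u-f)+c_1\e^2f .
\]
So it suffices to prove the corresponding estimates for $u$ and $\varphi$ in terms of $\e$.

Lemma \ref{scale}, with $N+1$ in place of $N$, gives
\[
c\,\mu(x,\e)-\e^{N+1}\le u(x)\le C\left(\mu(x,\e)+\e^{N+1}\right).
\]
By \eqref{taylor} with $j=0$ we may change the radius from $\e$ to $1/s$. This proves \eqref{C}.

Taylor's formula along geodesics gives $0\le f-t|\nabla f|+Ct^2$ for all $t>0$. Hence $|\nabla f|^2\le Cf$, which is Glaeser's inequality \cite{G}, and $\sqrt f$ is Lipschitz. Fix any $\delta>0$.

Suppose first that $f(x)\ge\delta\e^2$. Let $d=c\sqrt{f(x)}$, where $c\le r_0$ is so small that $\frac23\le\sqrt{f/f(x)}\le\frac43$ on $B(x,d)$. Lemma \ref{large} applies with $N=2$. It shows that $v=\varphi-g$ satisfies $|\nabla^jv|\le C\e^2f^{-1-j/2}$ at $x$ for $j\le l$, which proves \eqref{B}. We have $u-f=f(e^{-v}-1)$ and $|\nabla^jf|\le Cf^{1-j/2}$ for all $j$. The product and chain rules give $|\nabla^l(u-f)|\le C\e^2f^{-l/2}$, which is \eqref{A} at $x$.

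Suppose now that $f(x)<\delta\e^2$. Then $\mu(x,\e)\le C\e^2$ and $|\nabla^lf(x)|\le C\e^{2-l}$. It remains to show that $|\nabla^lu(x)|\le C\e^{2-l}$. If $(x,\e)$ is $(2l+4)$-regular, this follows from Lemma \ref{scale}. If not, Lemma \ref{scale} gives $u(x)\le C\e^{2l+4}$, and Lemma \ref{flat} gives $|\nabla^lu(x)|\le C\e^{-2l}\e^{l+2}$. This proves \eqref{A}.

All constants depend on $h$ only through upper bounds for finitely many $C^j$ norms and a lower bound for $\sup|h|$. This gives the uniformity.
\end{proof}

\section{Convergence in Sobolev Spaces}

We prove parts (a) and (b) of Theorem \ref{sobolev}. Throughout, $g\in H^{l,p}$. Then $Z$ has measure zero, and by \eqref{B} every derivative of $\varphi$ converges almost everywhere to the corresponding derivative of $g$. We write \eqref{eq} as
\[
\Delta\varphi=\beta(\varphi-g),\qquad\beta(t)=\e^{-2}(e^t-1).
\]

\subsection{Arbitrary Zeros}

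\noindent\emph{The cases $p=\infty$ and $lp\ge n$.} Here $g$ is bounded or lies in $H^{1,n}$, so $f^{-n}=e^{ng}$ is integrable by the Sobolev and Trudinger inequalities. Near a zero $x$ we would have $f\le C\operatorname{dist}(x,\cdot)^2$, which is incompatible with this. So $Z=\emptyset$, and \eqref{B} gives smooth convergence. From now on $p<\infty$.

\smallskip
\noindent\emph{The case $l=0$.} By Lemma \ref{global}, $0\le\varphi\le\Res g$, and $\Res g\to g$ in $L^p$. The generalized dominated convergence theorem gives $\varphi\to g$ in $L^p$.

\smallskip
\noindent\emph{The case $l=2$, $p>1$.} We use an argument of Brezis and Strauss \cite{BS}. If $v\in H^{2,1}$ and $\theta$ is bounded, continuous and nondecreasing, then $\int\theta(v)\Delta v\le0$. This is clear for smooth $v$ and $\theta$, and follows in general by approximation.

The function $v=\varphi-g$ is bounded above, so we may choose $\theta(t)=|\beta(t)|^{p-1}\operatorname{sgn}t$ for $t\le\sup v$. Then $\int|\Delta\varphi|^p\le\int\theta(v)\Delta g$, and H\"older's inequality gives
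\[
\|\Delta\varphi\|_{L^p}\le\|\Delta g\|_{L^p}.
\]
Since $\varphi\to g$ in $L^p$, we have $\Delta\varphi\to\Delta g$ weakly in $L^p$, and then strongly by uniform convexity. The elliptic $L^p$ estimate gives convergence in $H^{2,p}$.

\smallskip
\noindent\emph{The case $l=1$, $p\ge2$.} For $G\in C^\infty(M)$ let $\psi$ solve $\Delta\psi=\beta(\psi-G)$. We claim that
\begin{equation}\label{two}
\|\nabla(\varphi-\psi)\|_{L^2}\le\|\nabla(g-G)\|_{L^2},\qquad\|\nabla\psi\|_{L^\infty}\le C\|\nabla G\|_{L^\infty},
\end{equation}
with $C$ depending only on $M$. For the first inequality, multiply the difference of the two equations by $(\varphi-g)-(\psi-G)$, integrate, and use that $\beta$ is increasing. Multiplying the equation for $\psi$ by $\psi-G$ gives likewise $\|\nabla\psi\|_{L^2}\le\|\nabla G\|_{L^2}$.

For the second, let $\operatorname{Ric}\ge-\kappa$ with $\kappa\ge0$. Bochner's formula gives
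\[
\tfrac12\Delta|\nabla\psi|^2\ge\beta'(\psi-G)\langle\nabla\psi-\nabla G,\nabla\psi\rangle-\kappa|\nabla\psi|^2 .
\]
So $q=\max(|\nabla\psi|^2,\|\nabla G\|_{L^\infty}^2)$ satisfies $\Delta q\ge-2\kappa\sup q$. Lemma \ref{tools}(i), on a ball of small fixed radius about a maximum of $q$, yields $\sup q\le C\int q\le C\|\nabla G\|^2_{L^\infty}$. This proves \eqref{two}.

Let $\MM\in L^p$ be the Hardy-Littlewood maximal function of $|\nabla g|$. For each $\lambda>0$, Lipschitz truncation (see \cite{AF}) provides a function $G$ with $|\nabla G|\le C\lambda$ and $G=g$ almost everywhere on $\{\MM\le\lambda\}$. Then $\|\nabla(g-G)\|_{L^2}^2\le C\int_{\{\MM>\lambda\}}\MM^2$. Applying \eqref{two} to smoothings of $G$, we get a constant $K$ such that
\[
\int_{\{|\nabla\varphi|>K\lambda\}}|\nabla\varphi|^2\le C\int_{\{\MM>\lambda\}}\MM^2\qquad\text{for all }\lambda>0 .
\]
If $p>2$, multiply by $\lambda^{p-3}$ and integrate over $\lambda>\lambda_0$. For all $p\ge2$ we obtain
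\[
\int_{\{|\nabla\varphi|>2K\lambda_0\}}|\nabla\varphi|^p\le C\int_{\{\MM>\lambda_0\}}\MM^p .
\]
The functions $|\nabla\varphi|^p$ are therefore uniformly integrable, and Vitali's theorem gives $\nabla\varphi\to\nabla g$ in $L^p$. This proves (b). \qed

\subsection{Zeros of Finite Order}

To prove (a) we may assume $l\ge1$ and $p<\infty$. By compactness there is $N$ with $\sum_{j<N}|\nabla^jf|\ge c$ on $M$. By \eqref{taylor} there is then $r_1\in(0,r_0]$ such that every pair $(x,r)$ with $r\le r_1$ is $N$-regular.

For $x\notin Z$ let $d(x)>0$ be the largest $r\le r_1$ such that $f\ge\mu(x,r)/4$ on $B(x,r)$. This condition passes to smaller balls contained in $B(x,r)$, so $d$ is $1$-Lipschitz. We use Lemma \ref{large} where $d\ge\e$ and Lemma \ref{scale} where $d<\e$. They give
\[
|\nabla^j\varphi|\le Cd^{-j}\qquad(1\le j\le l).
\]
By dominated convergence and the case $l=0$, it suffices to show that $d^{-l}\in L^p$.

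We claim that when $d(x)$ is small,
\begin{equation}\label{whitney}
d(x)^{-l}\le C\fint_{B(x,d(x)/2)}|\nabla^lg| .
\end{equation}
Otherwise there are points $x_k$ with $d(x_k)\to0$ at which $d(x_k)^l$ times this mean tends to $0$. Use the charts of scale $d(x_k)$ at $x_k$. By \eqref{poly}, a subsequence of $f/\mu(x_k,d(x_k))$ converges smoothly to a polynomial $P$ with $\sup_{B_1}P=1$ and $\inf_{B_1}P=\frac14$. Moreover $\nabla^l\log P=0$ on $B_{1/2}$. So $P=e^Q$ for a polynomial $Q$, first on $B_{1/2}$ and then on $\mathbb{C}^n$. A polynomial without complex zeros is constant, which is a contradiction.

If $x'\in B(x,d(x)/2)$, then $\frac12d(x)\le d(x')\le\frac32d(x)$ and $x\in B(x',d(x'))$. Thus \eqref{whitney}, Jensen's inequality and Fubini's theorem give
\[
\int_Md^{-lp}\le C+C\int_M|\nabla^lg|^p<\infty .
\]
This proves (a). \qed

\section{Failure of Convergence at Zeros and Bubbling}

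\subsection{Counterexamples}

We prove Theorem \ref{sobolev}(c). Thus $l\ge1$ and $lp<n$, and one of the following holds:
\[
l=1,\ p<2;\qquad (l,p)=(2,1);\qquad l\ge3,\ (l,p)\ne(3,1).
\]
Exponential equations with a large parameter approximate obstacle problems; compare Berman \cite{Be}. We use this on a sequence of small balls that accumulate at a flat zero of $h$.

A \emph{triple} $(b,\psi,\lambda)$ consists of $b\in C_c^\infty(\RR^n)$, a compactly supported $\psi\in C^{1,1}(\RR^n)$ and a number $\lambda>0$, such that
\begin{equation}\label{obst}
\psi\le b,\qquad\Delta\psi\ge-\lambda,\qquad\Delta\psi=-\lambda\ \text{ on }\{\psi<b\}.
\end{equation}
Any $b$ and $\lambda$ belong to a triple. Indeed, \eqref{obst} has a solution on a large ball with zero boundary values, and this solution is locally $C^{1,1}$ (\cite{F}, \cite[Chapter IV]{KS}). If $y$ is far enough from the support of $b$, then $-\lambda|\cdot-y|^2/(2n)$ lies below $b$. By the maximum principle it lies below $\psi$, so $\psi(y)=0$. Hence $\psi$ extends by zero.

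For $p=1$ we understand $\|\nabla^l\psi\|_p$ as a total variation. We set $\|\nabla^l\psi\|_p=\infty$ if $\nabla^l\psi$ is not in $L^p$, or is not a measure when $p=1$. This quantity is lower semicontinuous under convergence of distributions. Fix a smooth cutoff $0\le\chi\le1$ that equals $1$ on $B_{3/2}$ and is supported in $B_2$. We use the same letter in all dimensions.

\begin{lemma}\label{triples}
For every $T>0$ there is a triple with $b\ge0$ and $\|\nabla^l\psi\|_p>T\|\nabla^lb\|_p$.
\end{lemma}

\begin{proof}
We first ignore the condition $b\ge0$.

Let $l\ge3$ and $\lambda=1$. Let $k_1\ge0$ be a radially decreasing bump function supported in $B_1$, with $k_1(0)>1$. Let $k_2\ge0$ be a radial bump function supported in $B_2\setminus B_1$, with the same integral. By Newton's theorem there is $b\in C_c^\infty$ with $\Delta b=k_2-k_1$. The set $\Omega=\{\Delta b>-1\}$ is the exterior of a ball, and it is connected because $n\ge2$.

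Suppose that $\|\nabla^l\psi\|_p<\infty$. Since $(l,p)\ne(3,1)$, this implies $\Delta\psi\in H^{1,1}$. Almost everywhere,
\[
\Delta\psi+1=(\Delta b+1)\one_{\{\psi=b\}} .
\]
So $\one_{\{\psi=b\}}\in H^{1,1}_{loc}(\Omega)$. This function is then constant on $\Omega$, and it equals $1$ near infinity. Thus $\Delta(\psi-b)=0$ on $\Omega$. Off $\Omega$ we have $\Delta(\psi-b)\ge-1-\Delta b\ge0$, with strict inequality near $0$. This contradicts $\int\Delta(\psi-b)=0$. Hence $\|\nabla^l\psi\|_p=\infty$.

In the remaining cases, suppose that $\|\nabla^l\psi\|_p\le T\|\nabla^lb\|_p$ for all triples. Let $1/q=1/p-l/n$, so that $1<q<\infty$. Fix a nonzero $b\le0$ and let $\lambda\to0$. By the Sobolev inequality, the functions $-\psi$ have a weak limit point $W$ in $L^q$. It is superharmonic on $\RR^n$, and
\begin{equation}\label{W}
W\ge-b\ge0,\qquad\|W\|_q\le CT\|\nabla^lb\|_p .
\end{equation}
If $n=2$, then $W$ is a positive constant, which contradicts \eqref{W}. If $n\ge3$, then $W\ge c|y|^{2-n}$ for large $|y|$. For $(l,p)=(2,1)$ we have $q=n/(n-2)$, and this again contradicts \eqref{W}.

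For $l=1$, $p<2$ and $n\ge3$, write $y=(y',y'')\in\RR^2\times\RR^{n-2}$. Take $b=-\chi(y'/\rho)\chi(y'')$ with $\rho$ small, so that $\|\nabla b\|_p\le C\rho^{2/p-1}$. Then $W\ge1$ near the tube $\{|y'|\le\rho,\ |y''|\le1\}$. The Newtonian potential of the uniform probability measure on this tube is at most $C\log(1/\rho)$ everywhere, and at least $c$ on $B_1$. By the maximum principle, $W\ge c/\log(1/\rho)$ on $B_1$. This contradicts \eqref{W} as $\rho\to0$.

It remains to achieve $b\ge0$. Take a triple with $\|\nabla^l\psi\|_p>T\|\nabla^lb\|_p$. For large $R$, place $J\ge cR^n$ translates of the pair $(b,\psi)$ in disjoint balls inside $B_R$, and sum them. Add $\|b\|_\infty\chi(\cdot/R)$ to both sums. The Laplacian of the added function is $O(R^{-2})$ and vanishes on $B_R$. So the result $(\tilde b,\tilde\psi,\lambda)$ is a triple with $\tilde b\ge0$, and
\[
\|\nabla^l\tilde\psi\|_p\ge J^{1/p}\|\nabla^l\psi\|_p,\qquad\|\nabla^l\tilde b\|_p\le J^{1/p}\|\nabla^lb\|_p+CR^{n/p-l}.
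\]
Since $l\ge1$, the required inequality holds for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sobolev}(c)]
Fix an open ball $D$ whose closure lies in $\{1<|y|<\frac32\}$. Triples may be translated, dilated and multiplied by positive constants, with $\lambda$ changed accordingly. So Lemma \ref{triples} gives triples $(b_j,\psi_j,\lambda_j)$ supported in $D$ with
\[
b_j\ge0,\qquad\|\nabla^lb_j\|_p\le2^{-j},\qquad\|\nabla^l\psi_j\|_p>j .
\]
Let $\sigma=n/p-l>0$. Take normal coordinates $x$ at a point $o\in M$, and a large integer $k_0$. For integers $k_0<k_1<k_2<\cdots$ with $2^{k_j}\ge\|b_j\|_{C^j}$, to be chosen below, define
\[
g(x)=\sum_{k\ge k_0}k\,\chi(2^kx)+\sum_{j\ge1}2^{\sigma k_j}b_j(2^{k_j}x).
\]
Extend $g$ by zero to the rest of $M$. Put $f=e^{-g}$, with $f(o)=0$, and $h=-c_2f$.

The $k$-th term of the first series has $H^{l,p}$ norm $O(k2^{-\sigma k})$. The $j$-th term of the second has norm $O(2^{-j})$. So $g\in H^{l,p}$. On the shell $2^{-k}\le|x|\le2^{1-k}$, for large $k$, we have $g\ge k^2/3$ and $|\nabla^mg|\le C_m2^{(m+\sigma+1)k}$ for $m\ge1$. Hence $f$ and all its derivatives tend to $0$ at $o$. Thus $h$ is admissible, and $o$ is its only zero. Since $f=1$ outside a fixed ball, the constant in Lemma \ref{global} does not depend on $k_1,k_2,\dots$.

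Fix $j$, and drop it from the notation $b_j,\psi_j,\lambda_j,k_j$. Put $A=2^{\sigma k}$, and let $\varphi$ solve \eqref{eq} with $\e^2=4^{-k}/(A\lambda)$. On $2^{-k}<|x|<\frac32 2^{-k}$ the first series equals a constant $K\le k^2$. On a neighborhood of $\overline D$, the function $w(y)=(\varphi(2^{-k}y)-K)/A$ satisfies
\begin{equation}\label{pen}
\Delta_kw=\lambda\left(e^{A(w-b)}-1\right),
\end{equation}
where $\Delta_k$ is the Laplacian in the chart of scale $2^{-k}$ at $o$. We claim that $w\to\psi$ uniformly on $D$ as $k\to\infty$, uniformly in the choice of the $k_i$ with $i\ne j$.

Lemma \ref{global} gives $-k^2/A\le w\le C\lambda4^k$. Near $\partial D$ we have $b=0$, so $\Delta_kw_+\ge\lambda Aw_+$ there. Lemma \ref{tools}(iii) gives $w\le C\lambda4^ke^{-c\sqrt{\lambda A}}$ on $\partial D$. Hence $w\to0$ uniformly on $\partial D$.

Given $\delta>0$, choose $\theta\in(0,1)$ with $\theta\|\psi\|_\infty\le\delta/2$, and put $w^\pm=(1\pm\theta)\psi\pm\delta$. Since $\psi\in C^{1,1}$, we have $\Delta_k\psi\to\Delta\psi$ in $L^\infty$. For large $k$ the following hold almost everywhere on $D$.
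\begin{itemize}
\item $\Delta_kw^-\ge-(1-\theta/2)\lambda$ and $w^--b\le-\delta/2$.
\item On $\{\psi<b\}$, we have $\Delta_kw^+\le-\lambda$.
\item On $\{\psi=b\}$, the function $\Delta_kw^+$ is bounded independently of $k$, and $w^+-b\ge\delta/2$.
\end{itemize}
So for large $k$, $w^-$ is a subsolution and $w^+$ is a supersolution of \eqref{pen}. The comparison principle gives $w^-\le w\le w^+$ on $D$, which proves the claim.

By lower semicontinuity, $\|\nabla^lw\|_{L^p(D)}>j$ once $k_j$ exceeds a threshold that does not depend on the other $k_i$. By the choice of $\sigma$, this norm equals $\|\nabla^l\varphi\|_{L^p(2^{-k_j}D)}$, computed in the coordinates $x$. Choose each $k_j$ above its threshold, and so large that the corresponding $\e$ is less than $1/j$. Along the resulting sequence $s_j\to\infty$ we have $\|\varphi_{s_j}\|_{H^{l,p}}\ge cj$.
\end{proof}

\subsection{Bubbling}

\begin{proof}[Proof of Theorem \ref{bubble}]
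In the chart of scale $1/s$ at $x$, the function $U_s=\varphi_s-m\log s$ satisfies
\[
\Delta U_s=-s^mhe^{U_s}-c_2+c_1s^{-2},
\]
and $-s^mh\to P$ in $C^\infty_{loc}$. By \eqref{C} with $N=m+1$, the functions $U_s$ are locally uniformly bounded. So they are precompact in $C^\infty_{loc}$. Every limit $U$ solves $\Delta U=Pe^U-c_2$, and by \eqref{C} it satisfies $|U(y)+\log\sup_{B(y,1)}P|\le C$. Convergence will follow from uniqueness.

Let $U_1,U_2$ be two such solutions. Their difference is bounded. Suppose that $a=\sup(U_1-U_2)>0$, and let $y_k$ be a maximizing sequence. Put $\mu_k=\sup_{B(y_k,1)}P$. Along a subsequence, $P(y_k+\cdot)/\mu_k$ converges to a nonzero polynomial $Q\ge0$. The functions $U_i(y_k+\cdot)+\log\mu_k$ are then locally uniformly bounded. They subconverge to solutions $V_i$ of $\Delta V_i=Qe^{V_i}-c_2$.

The difference $V_1-V_2$ attains its maximum $a$ at $0$, and it is subharmonic where it is positive. So $V_1-V_2\equiv a$, and the equations force $Q\equiv0$. This contradiction shows that $U_1\le U_2$. By symmetry $U_1=U_2$.

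Now let $m=2$. In the chart, $s^2(c_2e^{-\varphi_s}+h)$ converges in $C^\infty_{loc}$ to $W=c_2e^{-U}-P$. By \eqref{A}, $W$ is bounded, and clearly $W(0)>0$. If $W$ were a constant $a$, the equation for $U$ would read
\[
\Delta P-\frac{|\nabla P|^2}{P+a}=c_2a .
\]
As $\Delta P$ is constant and $\nabla P(0)=0$, this would give $\nabla P\equiv0$, which is false. So $W$ is bounded and not constant, and hence is not a polynomial. Therefore $\nabla^lW\not\equiv0$ for every $l$, which gives the lower bound. The upper bound is \eqref{A}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $h=-|\phi|_H^2$ has zeros of finite order, and $|\phi|^2_{H_s}=e^{\varphi_s-\varphi_\infty}$. Smooth convergence, and the stated inequality on $\{|h|\ge s^{-2}\}$, follow from \eqref{B}. As in section 4.2, there is $N$ such that all pairs $(x,\e)$ are $N$-regular. So Lemma \ref{scale} bounds $|\phi|^2_{H_s}$ on the whole manifold, which gives the inequality on $\{|h|<s^{-2}\}$.

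Since $\log|\phi|_H^2\in L^1$, Theorem \ref{sobolev} gives $\varphi_s\to-\log|\phi|_H^2$ in $L^1$. Hence $F_{H_s}=F_H-\partial\bar\partial\varphi_s$ converges to $F_H+\partial\bar\partial\log|\phi|_H^2$ as currents. The Poincar\'e-Lelong formula identifies this limit.
\end{proof}

\section{Generalization to Singular Coefficients and Remarks}

We finally prove Theorem \ref{rough}. Now $f\ge0$ is only integrable, and $\e\le1$. Part (c) is a penalization argument of a familiar kind; compare the envelopes in \cite{Be} and \cite{GLZ}.

\begin{proof}[Proof of Theorem \ref{rough}]
On $H^{1,2}$ consider
\[
I_\e(w)=I_0(w)+\e^2\int_Mfe^{w/\e^2}\ \ge\ I_0(w)+\frac1{2\e^2}\int_Mfw_+^2 .
\]
By the Poincar\'e inequality, $I_\e$ is coercive, uniformly in $\e\le1$. It is weakly lower semicontinuous by Fatou's lemma. So it has a minimizer $w_\e$, and $\varphi=\e^{-2}w_\e$ is a weak solution of \eqref{eq} with $fe^\varphi\in L^1$. Any such solution may be tested with bounded functions in $H^{1,2}$. Testing the difference of two solutions with the arctangent of that difference proves uniqueness.

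\smallskip
\noindent\emph{Proof of \textup{(c)}.} We have $I_\e(w_\e)\le I_\e(w_Z)=I_0(w_Z)+\e^2\int f$. So $w_\e$ is bounded in $H^{1,2}$, and $\int f(w_\e)_+^2\to0$. If $w$ is a weak limit point, then $w_+=0$ almost everywhere outside $Z$. Along the corresponding subsequence,
\[
I_0(w_Z)\le I_0(w_+)\le I_0(w)\le\liminf I_0(w_\e)\le\limsup I_0(w_\e)\le I_0(w_Z).
\]
Hence $w=w_+=w_Z$ and the Dirichlet integrals converge. So $w_\e\to w_Z$ strongly. The nonnegative functions $fe^\varphi=1+\Delta w_\e$ have constant mass, so they converge weakly as measures to $1+\Delta w_Z$.

\smallskip
\noindent\emph{Proof of \textup{(a)}.} The proof of $\varphi\le C\e^{-2}$ in Lemma \ref{global} still applies. We check that $u\le\Res f$ also persists. Let $G_k(t)$ be the convex $C^1$ function that equals $e^{-t}$ for $t\ge-k$ and is affine for $t\le-k$. Put $u_k=-G_k'(\varphi)=\min(u,e^k)$. Testing \eqref{eq} with $\zeta u_k$, for smooth $\zeta\ge0$, gives
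\[
u_k-\e^2\Delta G_k(\varphi)\le f
\]
as distributions. Taking $\zeta=1$ shows that $u\in L^1$. Letting $k\to\infty$ gives $u\le\Res f$.

By the Gaussian bound for the heat kernel, $\sup_{\e\le1}\Res$ is dominated by a constant times the Hardy-Littlewood maximal operator. So $\Res f\to f$ almost everywhere, as well as in $L^1$. It therefore suffices to prove that $\liminf u\ge f$ almost everywhere.

Fix a rational $a>0$, let $E=\{f\ge a\}$, and let $x$ be a density point of $E$. By Kato's inequality, $z=(\varphi+\log a)_+$ satisfies
\begin{equation}\label{porous}
\e^2\Delta z\ge z\one_E-\one_{M\setminus E} .
\end{equation}
Let $m(r)$ be the essential supremum of $z$ on $B(x,r)$. Given $\delta\in(0,1)$, choose $r_1$ so small that $M\setminus E$ occupies at most the fraction $\delta^n$ of $B(x,r)$ for all $r\le4r_1$. For $r\le r_1$, testing \eqref{porous} with a cutoff function gives $\fint_{B(x,2r)}z\one_E\le C\e^2r^{-2}m(4r)+C\delta$. Lemma \ref{tools}(i) then yields
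\[
m(r)\le C\left(\e^2r^{-2}+\delta\right)m(4r)+C\delta\left(1+r^2\e^{-2}\right),
\]
with $C$ depending only on $M$.

Fix a large $\Gamma$ depending only on $M$, and let $\delta$ be small. Then $q(r)=\e^2r^{-2}m(r)$ satisfies
\[
q(r)\le\tfrac12q(4r)+C\delta\qquad\text{for }\Gamma\e\le r\le r_1 .
\]
For $r\ge r_1$, the quantity $q(r)$ is bounded independently of $\e$. Iterating, we get $\limsup_{\e\to0}q(\Gamma\e)\le2C\delta$. Since $\delta$ is arbitrary, $m(\Gamma\e)\to0$. Thus $\liminf u\ge a$ almost everywhere on $E$, along any sequence $\e\to0$. Letting $a$ vary proves (a).

\smallskip
\noindent\emph{Proof of \textup{(b)}.} On an open set where $f$ is smooth and positive, the maximal function of $f$ is locally bounded. So $u\le\Res f$ gives a uniform local lower bound for $\varphi$. On a small ball in this set, \eqref{porous} reads $\e^2\Delta z\ge z$ if $a$ is small enough. Since $z\le C\e^{-2}$, Lemma \ref{tools}(iii) gives a uniform local upper bound. Hence $\varphi$ is smooth there, and Lemma \ref{approx} applies in charts of a fixed scale.
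\end{proof}

One case of Theorem \ref{sobolev} is left open. We do not know whether $\varphi_\infty\in H^{3,1}$ implies convergence in $H^{3,1}$ when $n\ge4$ and $h$ has a zero of infinite order. The construction of section 5.1 shows that a positive answer would imply the inequality $\|\nabla^3\psi\|_1\le C\|\nabla^3b\|_1$ for the obstacle problem \eqref{obst}. The jump of $\Delta\psi$, which produces the other counterexamples with $l\ge3$, is compatible with this inequality.

\begin{thebibliography}{G-L-Z}

\bibitem[A-F]{AF} E. Acerbi, N. Fusco, {\em Semicontinuity Problems in the Calculus of Variations}, Arch. Rational Mech. Anal. 86, 125-145 (1984).

\bibitem[Be]{Be} R.J. Berman, {\em From Monge-Amp\`ere Equations to Envelopes and Geodesic Rays in the Zero Temperature Limit}, arXiv:1307.3008.

\bibitem[Br]{Br} S.B. Bradlow, {\em Vortices in Holomorphic Line Bundles over Closed K\"ahler Manifolds}, Commun. Math. Phys. 135, 1-17 (1990).

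\bibitem[B-S]{BS} H. Brezis, W.A. Strauss, {\em Semi-linear Second-order Elliptic Equations in $L^1$}, J. Math. Soc. Japan 25, 565-590 (1973).

\bibitem[B-G]{BG} Yu.A. Brudnyi, M.I. Ganzburg, {\em On an Extremal Problem for Polynomials in $n$ Variables}, Math. USSR-Izv. 7, 345-356 (1973).

\bibitem[D]{D} A. Doan, {\em Adiabatic Limits and Kazdan-Warner Equations}, arXiv:1701.07931.

\bibitem[Do]{Do} Y. Domar, {\em On the Existence of a Largest Subharmonic Minorant of a Given Function}, Ark. Mat. 3, 429-440 (1957).

\bibitem[F]{F} J. Frehse, {\em On the Regularity of the Solution of a Second Order Variational Inequality}, Boll. Un. Mat. Ital. (4) 6, 312-315 (1972).

\bibitem[G]{G} G. Glaeser, {\em Racine carr\'ee d'une fonction diff\'erentiable}, Ann. Inst. Fourier 13, 203-210 (1963).

\bibitem[G-L-Z]{GLZ} V. Guedj, C.H. Lu, A. Zeriahi, {\em Plurisubharmonic Envelopes and Supersolutions}, arXiv:1703.05254.

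\bibitem[H-L]{HL} Q. Han, F. Lin, {\em Elliptic Partial Differential Equations}, 2nd ed., Courant Lecture Notes 1, American Mathematical Society (2011).

\bibitem[H-J-S]{HJS} M.-C. Hong, J. Jost, M. Struwe, {\em Asymptotic Limits of a Ginzburg-Landau Type Functional}, in Geometric Analysis and the Calculus of Variations, International Press, 99-123 (1996).

\bibitem[J-T]{JT} A. Jaffe, C. Taubes, {\em Vortices and Monopoles}, Birkh\"auser (1980).

\bibitem[K-W]{KW} J. Kazdan, F.W. Warner, {\em Curvature Functions for Compact 2-Manifolds}, Ann. of Math. 99, 14-47 (1974).

\bibitem[Ke]{Ke} J.B. Keller, {\em On Solutions of $\Delta u=f(u)$}, Comm. Pure Appl. Math. 10, 503-510 (1957).

\bibitem[K-S]{KS} D. Kinderlehrer, G. Stampacchia, {\em An Introduction to Variational Inequalities and Their Applications}, Academic Press (1980).

\bibitem[LN-L]{LL} G. La Nave, C.-C. Liu, {\em The Gromov Limit for Vortex Moduli Spaces}, arXiv:1702.05013.

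\bibitem[L]{L} C.-C. Liu, {\em Dynamics of Abelian Vortices Without Common Zeros in the Adiabatic Limit}, arXiv:1301.1407.

\bibitem[O]{O} R. Osserman, {\em On the Inequality $\Delta u\ge f(u)$}, Pacific J. Math. 7, 1641-1647 (1957).

\bibitem[T]{T} O. Thakar, {\em Compact Multi-monopole Moduli Spaces on K\"ahler Surfaces}, arXiv:2609.38595.

\bibitem[X]{X} G. Xu, {\em $U(1)$-Vortices and Quantum Kirwan Map}, arXiv:1211.0217.

\end{thebibliography}
\end{document}
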